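\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[parfill]{parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\length}{length}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\hH}{\widehat{\mathsf{H}}}
\newcommand{\bH}{\overline{\mathsf{H}}}
\newcommand{\cL}{\mathcal{L}}
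\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\title[Rigid modules and smooth points]{Rigid modules, smooth points and local freeness via mixed complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that rigid modules over the generalised preprojective algebras $\Pi(C,D)$ of Geiss--Leclerc--Schr\"oer are locally free, and even crystal modules, for every symmetrisable Cartan matrix, every symmetriser and every field. The argument also covers the algebras $H(C,D,\Omega)$ and the algebras $H(Q,R,n)$ of Heng--Pfeifer. For these two families we then weaken rigidity to smoothness of the scheme of representations. We show that the smooth points are exactly the locally free modules if and only if a divisibility condition holds. The condition is satisfied by all $H(Q,R,n)$ and in all finite and affine types, but it can fail in rank three.
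\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Bbbk$ be a field. The algebras in this paper are built from a \emph{weighted quiver} $(Q,c)$, which consists of
\begin{enumerate}
\item a finite acyclic quiver $Q=(Q_0,Q_1,s,t)$;
\item a positive integer $c_i$ for each $i\in Q_0$; and
\item a positive common divisor $c_\alpha$ of $c_{s(\alpha)}$ and $c_{t(\alpha)}$ for each $\alpha\in Q_1$.
\end{enumerate}
The double $\overline Q$ has an additional arrow $\alpha^*\colon i\to j$ for each $\alpha\colon j\to i$ in $Q$. We put $\alpha^{**}=\alpha$, $c_{\alpha^*}=c_\alpha$, $\sgn(\alpha)=1$ and $\sgn(\alpha^*)=-1$. For an end point $i$ of an arrow $\alpha$ we write $f_{i\alpha}=c_i/c_\alpha$. Attaching a loop $\eps_i$ at every vertex gives the quivers $Q^\eps$ and $\overline Q^\eps$.

\begin{Definition}\label{def:algebras}
For $\alpha\colon j\to i$ in $\overline Q_1$ and for $i\in Q_0$, set
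\[
\rho_\alpha=\eps_i^{f_{i\alpha}}\alpha-\alpha\eps_j^{f_{j\alpha}},\qquad
\mu_i=\sum_{\substack{\alpha\in\overline Q_1\\ t(\alpha)=i}}\sgn(\alpha)\sum_{a+b=f_{i\alpha}-1}\eps_i^a\alpha\alpha^*\eps_i^b .
\]
We define
\begin{align*}
H(Q,c)&=\Bbbk Q^\eps/\langle \eps_i^{c_i},\ \rho_\alpha\mid i\in Q_0,\ \alpha\in Q_1\rangle,\\
\Pi(Q,c)&=\Bbbk \overline Q^\eps/\langle \eps_i^{c_i},\ \mu_i,\ \rho_\alpha\mid i\in Q_0,\ \alpha\in \overline Q_1\rangle.
\end{align*}
\end{Definition}

Let $C=(c_{ij})$ be a generalised Cartan matrix with symmetriser $D=\operatorname{diag}(c_i)$ and acyclic orientation $\Omega$. Draw $\gcd(|c_{ij}|,|c_{ji}|)$ arrows $j\to i$ of weight $\gcd(c_i,c_j)$ for each $(i,j)\in\Omega$. Then Definition~\ref{def:algebras} returns the algebra $H(C,D,\Omega)$ and the generalised preprojective algebra $\Pi(C,D)$ of \cite{GLS1}. The algebra $H(Q,R,n)$ of Heng--Pfeifer \cite{HP} is $H(Q,c)$, where $c$ equals $n$ on the subquiver $R$ and $1$ elsewhere.

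A module $M$ over either algebra has at each vertex a module $M_i$ over $H_i=\Bbbk[\eps_i]/(\eps_i^{c_i})$. As in \cite{GLS1}, $M$ is \emph{locally free} if all $M_i$ are free, and \emph{$\tau$-locally free} if all its Auslander--Reiten translates $\tau^kM$, $k\in\ZZ$, are locally free. It is \emph{rigid} if $\Ext^1(M,M)=0$.

Geiss--Leclerc--Schr\"oer asked in \cite[after Corollary~6.3]{GLSrigid} whether rigid $H(C,D,\Omega)$-modules are locally free. For $\tau$-rigid modules this is Demonet's lemma \cite[Lemma~6.2]{GLSrigid}. Pfeifer \cite[Corollary~3.16]{Pfe} treated coprime $c_i$ in characteristic zero. Heng--Pfeifer \cite{HP} used Taft algebras to prove that rigid $H(Q,R,n)$-modules are $\tau$-locally free, over an algebraically closed field containing a primitive $n$-th root of unity. We improve their theorem in two directions. The first is to enlarge the class of algebras.

\begin{Theorem}[=Theorem~\ref{thm:rigid}]\label{thm:A}
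Let $\Bbbk$ be any field and $(Q,c)$ any weighted quiver.
\begin{enumerate}
\item Every finite dimensional rigid $\Pi(Q,c)$-module is locally free, and is a crystal module.
\item Every rigid module over $H(Q,c)$, or over $\Pi(C,D)$ with $C$ of Dynkin type, is $\tau$-locally free.
\end{enumerate}
\end{Theorem}

Crystal modules were introduced in \cite{GLS4} to describe the components which form the crystal $B(-\infty)$; see Definition~\ref{def:crystal}. They have filtrations whose factors are the modules $H_i$, which is not true of all locally free $\Pi(C,D)$-modules. Part (ii) contains the theorem of \cite{HP} and gives a positive answer to the question above. It is the easy case of our method, and the main content of Theorem~\ref{thm:A} is part (i).

The second direction is to weaken the hypothesis on the module. By Voigt's lemma, a rigid module has an open orbit in the scheme of representations $\rep(H,\bd)$, so it is a smooth point. We determine exactly when smoothness alone forces local freeness. Call $(Q,c)$ \emph{nested} if every connected subquiver with at least one arrow has an arrow whose weight divides the weights of all its arrows.

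\begin{Theorem}[=Theorem~\ref{thm:smooth}]\label{thm:B}
Let $\Bbbk$ be algebraically closed and $H=H(Q,c)$. The following are equivalent:
\begin{enumerate}
\item $(Q,c)$ is nested;
\item for all $\bd$, the smooth points of $\rep(H,\bd)$ are exactly the locally free modules;
\item for all $\bd$, every generically reduced component of $\rep(H,\bd)$ is generically locally free.
\end{enumerate}
In characteristic zero, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item for all $\bd$, the scheme $\rep(H,\bd)$ is reduced exactly at the locally free modules.
\end{enumerate}
\end{Theorem}

A weighted quiver is nested whenever its arrow weights are totally ordered by divisibility. This covers every $H(Q,R,n)$, and every $H(C,D,\Omega)$ with $C$ of rank two or of finite or affine type, for any symmetriser. On the other hand, (ii) and (iii) fail for a Cartan matrix of rank three with $D=\operatorname{diag}(2,6,3)$; see Example~\ref{eg:263}.

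The work closest to Theorem~\ref{thm:B} is \cite[Section~3]{Pfe}. There the generically locally free components are identified with the generically $\tau$-reduced ones, and generically reduced components are treated in characteristic zero under a coprimality hypothesis. Apart from those cases, Theorem~\ref{thm:A}(i) and Theorem~\ref{thm:B} appear to be new.

\subsection{Proof overview}
To a pair of modules we attach a finite dimensional mixed complex. It computes $\Hom$ and $\Ext^1$, and it also has a $2$-periodic cohomology whose even and odd parts have the same dimension. The class of $\id_M$ in this cohomology can vanish only if $M$ is locally free. We define the \emph{defect} of $M$ to be $\dim\Ext^1(M,M)$ minus the dimension of the image of $\End(M)$ in periodic cohomology, and we want it to be non-negative.

For $H(Q,c)$ this is a dimension count. For $\Pi(Q,c)$ the count fails, because the complex has cohomology in one more degree. We show instead that the defect is superadditive along torsion pairs, which allows an induction on the dimension.

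For Theorem~\ref{thm:B} we describe the tangent directions that change the Jordan types of the loops. In the nested case, a trace on Jordan blocks gives such a direction at every module that is not locally free. Otherwise we write down a module that is not locally free and has no such direction.

Several ingredients are borrowed. Comparing even and odd periodic cohomology is the \emph{Herbrand difference} of Buchweitz \cite{Buc}; its use for rigidity questions in commutative algebra can be found in \cite{Dao,CCMT}. The superadditivity is modelled on Mukai's lemma for K3 surfaces \cite{Muk}. Our complex for $\Pi(Q,c)$ is a complex of the kind attached to a potential in \cite{Gin}, together with a homotopy as in \cite{Eis}. The stratification by Jordan types is that of \cite{BS}, which is also used in \cite{HP}.

\subsection*{Notation and conventions}
Modules are finite dimensional left modules, and paths compose from right to left. We identify $H_i$ with the module concentrated at $i$, and write $S_i$ for its simple top. A module is \emph{nilpotent} if it is killed by a power of the ideal generated by the arrows other than the loops. Its composition factors are then among the $S_i$. Every $H(Q,c)$-module is nilpotent.

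\section{Preliminaries: mixed complexes and transfers}

\subsection{Mixed complexes}
We use a bounded version of Kassel's notion \cite{Kas}.

\begin{Definition}
A \emph{mixed complex} is a finite dimensional graded vector space $V=V^0\oplus V^1\oplus V^2\oplus V^3$ with operators $d$ of degree $1$ and $h$ of degree $-1$, such that $d^2=h^2=dh+hd=0$. We write $\sH^nV$ for the cohomology of
\[
V^0\to V^1\to V^0\oplus V^2\to V^1\oplus V^3\to V^0\oplus V^2\to\cdots,
\]
where $V^0$ is in degree $0$ and the differential is $d+h$. We write $\hH^0V$ and $\hH^1V$ for the even and odd cohomology of the $2$-periodic complex $(V,d+h)$. The inclusions of the terms induce maps $\sH^nV\to\hH^{n\bmod 2}V$. We set
\[
\bH V=\im(\sH^0V\to\hH^0V),\qquad \Delta(V)=\dim\sH^1V-\dim\bH V,
\]
and call $\Delta(V)$ the \emph{defect}. We say that $V$ is \emph{balanced} if $\sum_n(-1)^n\dim V^n=0$.
\end{Definition}

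\begin{Lemma}\label{lem:defect}
Let $0\to U\to F\to W\to0$ be an exact sequence of mixed complexes. If $U$ is balanced and $dU^2=U^3$, then $\Delta(F)\geq\Delta(W)$. In particular, $\Delta(U)\geq0$.
\end{Lemma}

\begin{proof}
Since $U$ is balanced, $\dim\hH^0U=\dim\hH^1U$. Every $u_3\in U^3$ has the form $du_2$. Subtracting $(d+h)u_2$ moves an odd cocycle $u_1+u_3$ into $U^1$, so $\sH^1U\to\hH^1U$ is surjective. Moreover $(d+h)u_3=hdu_2=-(d+h)hu_2$ lies in $(d+h)U^1$, so $\sH^2U\to\hH^0U$ is injective.

Consider the connecting maps $\partial_n\colon\sH^nW\to\sH^{n+1}U$ and $\hat\partial_n\colon\hH^nW\to\hH^{1-n}U$ for $n=0,1$. They are compatible with the maps $\sH\to\hH$. The surjectivity and the injectivity just proved give, respectively,
\[
\dim\coker\partial_0\geq\dim\hH^1U-\dim\hat\partial_0(\bH W),\qquad
\dim\ker\partial_1\geq\dim\sH^1W-\rk\hat\partial_1 .
\]
The two left hand sides add up to $\dim\sH^1F$. The map $\hH^0F\to\hH^0W$ has kernel isomorphic to $\coker\hat\partial_1$, and it sends $\bH F$ into $\bH W\cap\ker\hat\partial_0$. Therefore
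\[
\dim\bH F\leq\bigl(\dim\hH^0U-\rk\hat\partial_1\bigr)+\bigl(\dim\bH W-\dim\hat\partial_0(\bH W)\bigr).
\]
Subtracting, we get $\Delta(F)\geq\Delta(W)+\dim\hH^1U-\dim\hH^0U=\Delta(W)$. For the last claim take $W=0$.
\end{proof}

\subsection{Transfers}
Let $X$ and $Y$ be finite dimensional vector spaces, each with a nilpotent operator $x$. We call a linear map \emph{$x$-linear} if it commutes with $x$, and write $\Hom_x(X,Y)$ for the space of such maps. For any linear $\psi\colon X\to Y$ put
\[
[x,\psi]=x\psi-\psi x,\qquad T_x^f\psi=\sum_{a+b=f-1}x^a\psi x^b .
\]
The operator $T_x^f$ commutes with composition by $x$-linear maps on either side, and
\begin{equation}\label{eq:transfer}
[x,T_x^f\psi]=T_x^f[x,\psi]=[x^f,\psi],\qquad T_x^{fg}=T_x^fT_{x^f}^g=T_{x^f}^gT_x^f .
\end{equation}
We say that $X$ is \emph{$f$-divisible} for $x$ if all Jordan blocks of $x$ on $X$ have size divisible by $f$. If $x^f=0$ on $X$, this means that $X$ is free over $\Bbbk[x]/(x^f)$. The next lemma is a form of Higman's criterion \cite{Hig}.

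\begin{Lemma}\label{lem:higman}
\begin{enumerate}
\item If $\psi$ is $x^f$-linear, then $T_x^f\psi$ is a composite of $x$-linear maps through the $f$-divisible module $\Bbbk[x]\otimes_{\Bbbk[x^f]}Y$.
\item If $X$ is $f$-divisible, then $\id_X=T_x^fe$ for some $x^f$-linear $e$. Hence, if $X$ or $Y$ is $f$-divisible, then $T_x^f$ maps $\Hom_{x^f}(X,Y)$ onto $\Hom_x(X,Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), compose the $x$-linear map $v\mapsto\sum_{a+b=f-1}x^a\otimes\psi(x^bv)$ with multiplication.

For (ii), we may assume $X=\Bbbk[x]/(x^{fn})$. It has the basis $1,x,\dots,x^{f-1}$ over its subalgebra $B$ generated by $x^f$. Let $\pi\colon X\to B$ be the coefficient of $x^{f-1}$. Then $\pi(x^{f-1-a}v)$ is the coefficient of $x^a$ in $v$, so
\begin{equation}\label{eq:dualbasis}
\sum_{a+b=f-1}x^a\pi(x^bv)=v\qquad(v\in X).
\end{equation}
Thus we can take $e=\pi$. An $x$-linear map $\theta$ is then $T_x^f(\theta e)$ if $X$ is $f$-divisible, and $T_x^f(e\theta)$ if $Y$ is.
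\end{proof}

\section{The algebras \texorpdfstring{$H(Q,c)$ and $\Pi(Q,c)$}{H(Q,c) and Pi(Q,c)}}\label{sec:complex}

From now on $H=H(Q,c)$, $\Pi=\Pi(Q,c)$, and $A$ is either of the two. The index $\alpha$ runs through $Q_1$ if $A=H$, and through $\overline Q_1$ if $A=\Pi$. Let $y_\alpha$ denote the operator $\eps_i^{f_{i\alpha}}$ at either end point $i$ of $\alpha$. On any module $y_\alpha^{c_\alpha}=0$, and $\alpha$ acts $y_\alpha$-linearly. We abbreviate
\[
T_i=T_{\eps_i}^{c_i},\qquad T_{i\alpha}=T_{\eps_i}^{f_{i\alpha}},\qquad T_\alpha=T_{y_\alpha}^{c_\alpha}.
\]
By \eqref{eq:transfer} we have $T_i=T_{i\alpha}T_\alpha=T_\alpha T_{i\alpha}$.

Let $M$ and $N$ be $A$-modules. The space $\Hom_\Bbbk(M,N)$ is an $A$-bimodule, with $A$ acting on the left through $N$ and on the right through $M$. Put
\[
P=\bigoplus_{i\in Q_0}\Hom_\Bbbk(M_i,N_i),\qquad P'=\bigoplus_{\alpha\colon j\to i}\Hom_\Bbbk(M_j,N_i).
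\]
We define a graded space $V=V(M,N)$ by
\[
(V^0,V^1,V^2,V^3)=
\begin{cases}
(P,\ P\oplus P',\ P\oplus P',\ P)&\text{if }A=\Pi,\\
(P,\ P\oplus P',\ P',\ 0)&\text{if }A=H.
\end{cases}
\]
Elements of degree $0,1,2,3$ are written $\xi=(\xi_i)$, $\delta=(\delta_i,\delta_\alpha)$, $\eta=(\eta_i,\eta_\alpha)$ and $\zeta=(\zeta_i)$. Each $\delta$ extends to a derivation $\tilde\delta$ from the path algebra to $\Hom_\Bbbk(M,N)$ which kills the idempotents and sends $\eps_i$ to $\delta_i$ and $\alpha$ to $\delta_\alpha$. For $A=\Pi$ we set
\begin{align*}
d\xi&=\bigl([\eps_i,\xi_i],\ \alpha\xi_{s(\alpha)}-\xi_{t(\alpha)}\alpha\bigr), & h\delta&=(T_i\delta_i),\\
d\delta&=\bigl(\tilde\delta(\mu_i),\ \tilde\delta(\rho_\alpha)\bigr), & h\eta&=(0,\ T_\alpha\eta_\alpha),\\
d\eta&=\Bigl([\eps_i,\eta_i]-\sum_{t(\alpha)=i}\sgn(\alpha)(\eta_\alpha\alpha^*+\alpha\eta_{\alpha^*})\Bigr), & h\zeta&=(T_i\zeta_i,\ 0).
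\end{align*}
For $A=H$ we use the same formulas without the components $\eta_i$ and $\zeta_i$. Explicitly, for $\alpha\colon j\to i$,
\begin{equation}\label{eq:drho}
\tilde\delta(\rho_\alpha)=[y_\alpha,\delta_\alpha]+(T_{i\alpha}\delta_i)\alpha-\alpha(T_{j\alpha}\delta_j).
\end{equation}

\begin{Proposition}\label{prop:complex}
$V(M,N)$ is a balanced mixed complex, which is functorial and exact in each variable. Moreover:
\begin{enumerate}
\item $\sH^0V(M,N)=\Hom_A(M,N)$ and $\sH^1V(M,N)\cong\Ext^1_A(M,N)$.
\item If $A=H$, or if $\Hom_A(N,M)=0$, then $dV^2=V^3$.
\item If $\theta\in\End_A(M)$ has class zero in $\hH^0V(M,M)$, then each $\theta_i$ factors through a free $H_i$-module. In particular, if $\id_M$ has class zero, then $M$ is locally free.
\end{enumerate}
\end{Proposition}

\begin{proof}
Balancedness, functoriality, exactness and $h^2=0$ are clear from the definition. We check the other identities for $\Pi$; for $H$ one omits the missing components.

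The derivation attached to $d\xi$ is $p\mapsto p\xi-\xi p$. It kills all relations, so $d^2\xi=0$ and $hd\xi=0$. In the path algebra we have
\[
\eps_i\mu_i-\mu_i\eps_i=\sum_{t(\alpha)=i}\sgn(\alpha)\bigl(\eps_i^{f_{i\alpha}}\alpha\alpha^*-\alpha\alpha^*\eps_i^{f_{i\alpha}}\bigr)
=\sum_{t(\alpha)=i}\sgn(\alpha)(\rho_\alpha\alpha^*+\alpha\rho_{\alpha^*}).
\]
Applying $\tilde\delta$, and using that $\mu_i$ and $\rho_\alpha$ act as zero on $M$ and $N$, gives $d^2\delta=0$.

By \eqref{eq:transfer}, both composites of $T_i$ with $[\eps_i,-]$ vanish, and so do both composites of $T_\alpha$ with $[y_\alpha,-]$. This gives $dh\zeta=0$. Together with \eqref{eq:drho}, it also gives
\[
hd\delta=\bigl(0,\ (T_{t(\alpha)}\delta_{t(\alpha)})\alpha-\alpha(T_{s(\alpha)}\delta_{s(\alpha)})\bigr)=-dh\delta .
\]
If all $\delta_i$ vanish, then $\tilde\delta(\mu_i)=\sum_{t(\alpha)=i}\sgn(\alpha)T_{i\alpha}(\delta_\alpha\alpha^*+\alpha\delta_{\alpha^*})$. Applying this to $\delta=h\eta$, we obtain
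\[
dh\eta=\Bigl(\sum_{t(\alpha)=i}\sgn(\alpha)T_i(\eta_\alpha\alpha^*+\alpha\eta_{\alpha^*}),\ 0\Bigr)=-hd\eta .
\]
So $V(M,N)$ is a mixed complex.

(i) The claim about $\sH^0$ is clear. Since $T_i\delta_i=\tilde\delta(\eps_i^{c_i})$, we have $(d+h)\delta=0$ exactly when $\tilde\delta$ kills all defining relations of $A$. Hence $\sH^1$ is the space of derivations $A\to\Hom_\Bbbk(M,N)$ killing the idempotents, modulo inner ones. This is $\Ext_A^1(M,N)$.

(ii) For $H$ we have $V^3=0$. For $\Pi$, identify the dual of $V^3$ with $\bigoplus_i\Hom_\Bbbk(N_i,M_i)$ by the trace, and let $(\phi_i)$ annihilate $dV^2$. Varying $\eta_i$ gives $[\eps_i,\phi_i]=0$. Varying $\eta_\alpha$ for $\alpha\colon j\to i$ gives $\alpha^*\phi_i=\phi_j\alpha^*$. Thus $\phi\in\Hom_\Pi(N,M)=0$.

(iii) If $\theta=(d+h)(\delta+\zeta)$, then the component in $V^0$ reads $\theta_i=T_i\delta_i$. Now apply Lemma~\ref{lem:higman}(i).
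\end{proof}

\begin{Lemma}\label{lem:lf}
Let $M$ and $N$ be $H$-modules, with $M$ or $N$ locally free. Then the $2$-periodic complex $V(M,N)$ is exact.
\end{Lemma}

\begin{proof}
The two copies of $P'$ form a subcomplex, with quotient formed by the two copies of $P$. Both are direct sums of $2$-periodic complexes which have a space $\Hom_\Bbbk(X,Y)$ in each degree and differentials $[x,-]$ and $T^n_x$. Here $(x,n)$ is $(y_\alpha,c_\alpha)$ or $(\eps_i,c_i)$, and $X$ or $Y$ is free over $\Bbbk[x]/(x^n)$. By Lemma~\ref{lem:higman}(ii), the kernel of $[x,-]$ is the image of $T_x^n$. Counting dimensions, the kernel of $T^n_x$ is the image of $[x,-]$.
\end{proof}

\begin{Remark}\label{rem:pd}
The algebra $H$ is the tensor algebra over $S=\prod_iH_i$ of the bimodule
\[
B=\bigoplus_{\alpha\colon j\to i}H_i\otimes_{\Bbbk[y_\alpha]}H_j,
\]
which is projective on both sides. If $M$ is locally free, the standard sequence
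\[
0\to H\otimes_SB\otimes_SM\to H\otimes_SM\to M\to0
\]
is a projective resolution. The opposite algebra has the same form, so locally free modules have projective and injective dimension at most one. Compare \cite[Proposition~3.5]{GLS1} and \cite[Proposition~3.5]{Kul}.
\end{Remark}

\section{Proof of the theorem on rigid modules}

Let $\sub_i(M)$ be the largest submodule and $\fac_i(M)$ the largest quotient of $M$ concentrated at $i$. Let $K_i(M)$ be the kernel of $M\to\fac_i(M)$. It is generated by the $M_j$ with $j\neq i$. Hence
\begin{equation}\label{eq:torsion}
\Hom_A\bigl(K_i(M),\fac_i(M)\bigr)=0=\Hom_A\bigl(\sub_i(M),M/\sub_i(M)\bigr).
\end{equation}

\begin{Definition}[{\cite[Section~4.2]{GLS4}}]\label{def:crystal}
A $\Pi$-module $M$ is a \emph{crystal module} if it has a filtration with factors among the $H_i$, and the following holds for all $i$. The modules $\sub_i(M)$ and $\fac_i(M)$ are free over $H_i$, and those of $K_i(M)$ and $M/\sub_i(M)$ which are smaller than $M$ are crystal modules.
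\end{Definition}

\begin{Theorem}\label{thm:rigid}
Let $\Bbbk$ be any field, and let $M$ be a rigid $A$-module.
\begin{enumerate}
\item If $M'\subseteq M$ is a submodule with $\Hom_A(M',M/M')=0$, then $M'$ and $M/M'$ are rigid and locally free. In particular, $M$ is locally free.
\item If $A=\Pi$, then $M$ is a crystal module.
\item If $A=H$, or if $A=\Pi(C,D)$ with $C$ of Dynkin type, then $M$ is $\tau$-locally free.
\end{enumerate}
\end{Theorem}

The proof rests on three lemmas. We write $\Delta(M)$ for $\Delta(V(M,M))$.

\begin{Lemma}\label{lem:mukai}
Let $M'\subseteq M$ be a submodule with quotient $M''$, and assume that $\Hom_A(M',M'')=0$. Let $F$ be the kernel of $V(M,M)\to V(M',M'')$. Then $\sH^1F$ embeds into $\Ext^1_A(M,M)$, and
\[
\Delta(M)\geq\Delta(F)\geq\Delta(M')+\Delta(M'').
\]
\end{Lemma}

\begin{proof}
Since $\sH^0V(M',M'')=0$, the long exact sequence shows that $\sH^0F\to\sH^0V(M,M)$ is bijective and that $\sH^1F\to\sH^1V(M,M)$ is injective. In particular $\bH F\to\bH V(M,M)$ is surjective, which proves the first inequality.

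The complex $F$ consists of the tuples of linear maps sending $M'$ into $M'$. So there is an exact sequence of mixed complexes
\begin{equation}\label{eq:filtered}
0\to V(M'',M')\to F\to V(M',M')\oplus V(M'',M'')\to0 .
\end{equation}
By Proposition~\ref{prop:complex}, its first term satisfies the hypotheses of Lemma~\ref{lem:defect}. This proves the second inequality.
\end{proof}

\begin{Lemma}\label{lem:nonneg}
Every nilpotent $A$-module $M$ has $\Delta(M)\geq0$.
\end{Lemma}

\begin{proof}
For $A=H$, Lemma~\ref{lem:defect} applies directly to $U=V(M,M)$. So let $A=\Pi$.

Suppose first that $M$ is concentrated at one vertex. Then $P'=0$, and both $d\colon V^1\to V^2$ and $h\colon V^2\to V^1$ vanish. Hence $V(M,M)$ is the direct sum of the mixed complexes $V^0\oplus V^1$ and $V^2\oplus V^3$. The first has non-negative defect by Lemma~\ref{lem:defect}. The second has $\sH^0=\sH^1=0$, so its defect is zero.

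In general we induct on $\dim M$. If $M\neq0$, nilpotency gives a vertex $i$ with $\fac_i(M)\neq0$. By \eqref{eq:torsion} and Lemma~\ref{lem:mukai},
\[
\Delta(M)\geq\Delta(K_i(M))+\Delta(\fac_i(M)).
\]
The first term is non-negative by induction, and the second by the case above.
\end{proof}

\begin{Lemma}\label{lem:nilpotent}
Every rigid $\Pi$-module $M$ is nilpotent.
\end{Lemma}

\begin{proof}
The complex $V(M,M)$ commutes with extension of scalars, so we may assume that $\Bbbk$ is algebraically closed. For $\lambda\in\Bbbk$, multiplying the action of all arrows of $\overline Q$ by $\lambda$ gives a $\Pi$-module $M^\lambda$. By Voigt's lemma \cite{Gab}, the orbit of $M=M^1$ is open in the scheme of representations. Thus $M^\lambda\cong M$ for all but finitely many $\lambda$.

Let $p$ be a path in $\overline Q^\eps$ involving $n\geq1$ arrows of $\overline Q$. As operators on $M$, the elements $p$ and $\lambda^np$ are conjugate for infinitely many $\lambda$, so $p$ acts nilpotently. These operators, together with $0$, form a semigroup. Levitzki's theorem \cite[Section~2.1]{RR} says that a semigroup of nilpotent matrices can be made strictly upper triangular simultaneously. Hence any product of $\dim M$ of these operators vanishes.
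\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(i) By Lemma~\ref{lem:nilpotent}, the modules $M$, $M'$ and $M''=M/M'$ are nilpotent. Let $F$ be as in Lemma~\ref{lem:mukai}. Then $\sH^1F=0$, and Lemma~\ref{lem:nonneg} gives
\[
0\geq-\dim\bH F=\Delta(F)\geq\Delta(M')+\Delta(M'')\geq0 .
\]
Hence $\bH F=0$ and $\Delta(M')=\Delta(M'')=0$.

The identity of $M$ lies in $\sH^0F$, so its class in $\hH^0F$ vanishes. By \eqref{eq:filtered}, the classes of $\id_{M'}$ and $\id_{M''}$ vanish too. Proposition~\ref{prop:complex}(iii) shows that $M'$ and $M''$ are locally free. By functoriality, every endomorphism $\theta=\theta\circ\id$ of $M'$ has class zero. Therefore $\dim\Ext^1_A(M',M')=\Delta(M')=0$, and the same holds for $M''$.

(ii) By (i) and \eqref{eq:torsion}, the modules $\sub_i(M)$, $\fac_i(M)$, $K_i(M)$ and $M/\sub_i(M)$ are rigid and locally free for all $i$. If $M\neq0$, then some $\fac_i(M)$ is non-zero, and it is a direct sum of copies of $H_i$. The claim follows by induction on $\dim M$.

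(iii) By (i), it is enough to show that $\tau M$ and $\tau^{-1}M$ are rigid. For $A=H$ we argue as in the proof of Demonet's lemma and of \cite[Proposition~11.4]{GLS1}, with the Auslander--Reiten formulas. By (i) and Remark~\ref{rem:pd}, $M$ has projective dimension at most one. So $\Hom_H(M,\tau M)$ is dual to $\Ext^1_H(M,M)$, and it vanishes. Now $\Ext_H^1(\tau M,\tau M)$ is dual to a quotient of $\Hom_H(\tau^{-1}\tau M,\tau M)$. This is zero because $\tau^{-1}\tau M$ is a summand of $M$. The argument for $\tau^{-1}M$ is dual.

In Dynkin type, $\Pi(C,D)$ is finite dimensional and self-injective \cite[Corollaries~11.3 and~12.7]{GLS1}. Then $\tau$ is an autoequivalence of the stable category which commutes with the syzygy functor, so $\tau^{\pm1}$ preserve rigidity.
\end{proof}

\begin{Remark}
Lemma~\ref{lem:nonneg} and Proposition~\ref{prop:complex}(iii) also give a quantitative statement. For every nilpotent $A$-module $M$,
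\begin{equation}\label{eq:bound}
\dim\Ext^1_A(M,M)\ \geq\ \dim\im\Bigl(\End_A(M)\to\prod_{i\in Q_0}\underline{\End}_{H_i}(M_i)\Bigr),
\end{equation}
where $\underline{\End}$ denotes endomorphisms modulo those factoring through a free module.
\end{Remark}

\section{Tangent spaces}\label{sec:tangent}

For the rest of the paper, $\Bbbk$ is algebraically closed and $A=H$. We write $\rep(H,\bd)$ for the affine scheme of matrix tuples of dimension vector $\bd$, defined by the relations in Definition~\ref{def:algebras}. Its tangent space at $M$ is
\[
\cT_M=\{\delta\in V^1(M,M)\mid (d+h)\delta=0\}.
\]
Following \cite[Section~5.3]{BS}, let $\cS(M)$ be the set of points $N$ with $N_i\cong M_i$ as $H_i$-modules for all $i$. It is a vector bundle over a product of nilpotent conjugacy classes. So it is irreducible and locally closed, of dimension
\[
\dim\cS(M)=\sum_i\bigl((\dim M_i)^2-\dim\End_{H_i}(M_i)\bigr)+\sum_{\alpha\colon j\to i}\dim\Hom_{y_\alpha}(M_j,M_i).
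\]
There are finitely many such strata for each $\bd$. The locally free locus is open, because it is defined by $\rk\eps_i^{c_i-1}\geq\dim M_i/c_i$ for all $i$.

\begin{Definition}
Let $\cL(M)$ be the space of tuples $(\ell_i)_{i\in Q_0}$ of linear forms $\ell_i$ on $\End_{H_i}(M_i)$ such that
\begin{align}
\ell_i(T_i\psi)&=0&&\text{for all $i$ and all }\psi\in\End_\Bbbk(M_i);\label{eq:La}\\
\ell_i\bigl(T_{i\alpha}(\alpha\phi)\bigr)&=\ell_j\bigl(T_{j\alpha}(\phi\alpha)\bigr)&&\text{for all $\alpha\colon j\to i$ and all }\phi\in\Hom_{y_\alpha}(M_i,M_j).\label{eq:Lb}
\end{align}
\end{Definition}

\begin{Lemma}\label{lem:tangent}
The map $\delta\mapsto(\tr(\delta_i\,\cdot\,))_i$ is a surjection $\cT_M\to\cL(M)$, and
\[
\dim\cT_M=\dim\cS(M)+\dim\cL(M).
\]
In particular, $M$ is a smooth point if $\cL(M)=0$. This is the case if $M$ is locally free.
\end{Lemma}

\begin{proof}
Under the trace pairing, the annihilator of the commutators $[x,\xi]\in\Hom_\Bbbk(X,Y)$ is $\Hom_x(Y,X)$. Also $\tr((T_x^f\delta)\psi)=\tr(\delta\,T_x^f\psi)$.

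Any tuple of forms $(\ell_i)$ can be written as $\ell_i=\tr(\delta_i\,\cdot\,)$, with $\delta_i$ unique up to a commutator $[\eps_i,\xi_i]$. The equation $T_i\delta_i=0$ is equivalent to \eqref{eq:La}. By \eqref{eq:drho}, the equation $\tilde\delta(\rho_\alpha)=0$ can be solved for $\delta_\alpha$ if and only if $(T_{i\alpha}\delta_i)\alpha-\alpha(T_{j\alpha}\delta_j)$ is orthogonal to $\Hom_{y_\alpha}(M_i,M_j)$. This is \eqref{eq:Lb}. The solutions then form a coset of $\Hom_{y_\alpha}(M_j,M_i)$. This proves surjectivity and the dimension formula.

The local dimension of $\rep(H,\bd)$ at $M$ is at least $\dim\cS(M)$, so $\cL(M)=0$ implies smoothness. If $M$ is locally free, then \eqref{eq:La} and Lemma~\ref{lem:higman}(ii) force all $\ell_i$ to vanish.
\end{proof}

\begin{Proposition}\label{prop:nested}
Let $(Q,c)$ be nested, and suppose that $M$ is not locally free. Then $\cL(M)\neq0$. In characteristic zero, $\rep(H,\bd)$ is not reduced at $M$.
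\end{Proposition}

\begin{proof}
Call $a/c_i$ a \emph{height at $i$} if $\eps_i$ has a Jordan block of size $a$ on $M_i$. Consider pairs $(\Gamma,m')$, where $\Gamma$ is a connected subquiver and $m'$ is a positive integer, such that
\begin{enumerate}
\item $m'$ divides the weights of all vertices and arrows of $\Gamma$;
\item $c_\beta$ divides $m'$ for every arrow $\beta\notin\Gamma_1$ with an end point in $\Gamma_0$;
\item some height at a vertex of $\Gamma$ is not in $\frac1{m'}\ZZ$.
\end{enumerate}
A suitable component of $Q$ with $m'=1$ is such a pair. Choose a pair with the fewest arrows, and let $m$ be the greatest common divisor of all weights in $\Gamma$. Then $m'$ divides $m$.

We claim that all heights at vertices of $\Gamma$ lie in $\frac1m\ZZ$. This is clear if $\Gamma$ has no arrows. Otherwise, nestedness shows that some arrow of $\Gamma$ has weight $m$. Suppose that a height at $i\in\Gamma_0$ is not in $\frac1m\ZZ$. Delete all arrows of weight $m$ from $\Gamma$, and let $\Gamma'$ be the component of $i$ in what remains. Then $(\Gamma',m)$ is a pair with fewer arrows, a contradiction.

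Fix a height $p/m\notin\frac1{m'}\ZZ$ at a vertex $i_0\in\Gamma_0$. For $i\in\Gamma_0$ put $f_i=c_i/m$, and let $z$ act on $M_i$ as $\eps_i^{f_i}$. By the claim, $M_i$ is $f_i$-divisible for $\eps_i$. Moreover, $z$ has a Jordan block of size $p$ on $M_{i_0}$.

The functor
\[
X\mapsto(\ker z\cap\im z^{p-1})/(\ker z\cap\im z^p)
\]
sends a nilpotent $\Bbbk[z]$-module to a space whose dimension is the number of Jordan blocks of size $p$. For a $z$-linear endomorphism $\psi$, let $\tr_p(\psi)$ be the trace of the induced map on this space. Then $\tr_p(\psi\psi')=\tr_p(\psi'\psi)$ for $z$-linear maps $\psi$ and $\psi'$ in opposite directions.

For $i\in\Gamma_0$, Lemma~\ref{lem:higman}(ii) gives a $z$-linear $e_i$ with $T_{\eps_i}^{f_i}e_i=\id$. Define $\ell_i(\theta)=\tr_p(e_i\theta)$, and put $\ell_i=0$ for $i\notin\Gamma_0$. For $i\in\Gamma_0$ and any $z$-linear $\psi$, cyclicity of $\tr_p$ gives
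\begin{equation}\label{eq:ell}
\ell_i(T_{\eps_i}^{f_i}\psi)=\tr_p\bigl((T_{\eps_i}^{f_i}e_i)\psi\bigr)=\tr_p(\psi).
\end{equation}
Taking for $\psi$ a projection onto one block of size $p$ shows that $\ell_{i_0}\neq0$. It remains to check that $(\ell_i)\in\cL(M)$.

Let $i\in\Gamma_0$, let $n$ divide $m'$, and let $\psi\in\End_\Bbbk(M_i)$ commute with $z^{m/n}$. By \eqref{eq:transfer} and \eqref{eq:ell},
\[
\ell_i(T_{\eps_i}^{c_i/n}\psi)=\tr_p(T_z^{m/n}\psi).
\]
By Lemma~\ref{lem:higman}(i), the map $T_z^{m/n}\psi$ factors through an $(m/n)$-divisible module. Since $p/m\notin\frac1n\ZZ$, such a module has no block of size $p$, so the trace vanishes. The case $n=1$ is \eqref{eq:La}. The case $n=c_\beta$ shows that both sides of \eqref{eq:Lb} vanish for arrows $\beta\notin\Gamma_1$.

Now let $\alpha\colon j\to i$ lie in $\Gamma_1$, and put $g=c_\alpha/m$, so that $z=y_\alpha^g$. The module $M_i$ is $g$-divisible for $y_\alpha$. Hence every $\phi\in\Hom_{y_\alpha}(M_i,M_j)$ equals $T^g_{y_\alpha}\phi'$ for some $z$-linear $\phi'$. By \eqref{eq:transfer} and \eqref{eq:ell}, the two sides of \eqref{eq:Lb} are $\tr_p(\alpha\phi')$ and $\tr_p(\phi'\alpha)$, which agree. Thus $\cL(M)\neq0$.

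Finally, consider the function $\tr(\eps_{i_0}^{f})$ on $\rep(H,\bd)$, where $f=f_{i_0}$. It vanishes at all closed points, so it is nilpotent. Lift $(\ell_i)$ to $\delta\in\cT_M$. The derivative of the function along $\delta$ is
\[
\tr(T^f_{\eps_{i_0}}\delta_{i_0})=\ell_{i_0}(T^f_{\eps_{i_0}}\id)=\tr_p(\id),
\]
which is the number of blocks of $z$ of size $p$ on $M_{i_0}$. In characteristic zero this is non-zero, so the function is non-zero in the local ring at $M$.
\end{proof}

\begin{Proposition}\label{prop:notnested}
If $(Q,c)$ is not nested, then there is a module $M$ with $\cL(M)=0$ which is not locally free.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be a connected subquiver violating the definition of nestedness, with as few arrows as possible. Let $b$ be the least weight of an arrow of $\Sigma$, and delete all arrows of weight $b$. Some component $\Gamma$ of what remains has an arrow whose weight is not divisible by $b$. By minimality, $\Gamma$ has an arrow $\alpha$ whose weight divides all weights in $\Gamma$. Then $c_\alpha>b$ and $b\nmid c_\alpha$. Since $\Sigma$ is connected, some arrow $\beta$ of weight $b$ has an end point in $\Gamma$. Put $r=\lfloor c_\alpha/b\rfloor/c_\alpha$, so that
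\begin{equation}\label{eq:r}
0<r<\frac1b<r+\frac1{c_\alpha}.
\end{equation}

Set $M_i=\Bbbk[\eps_i]/(\eps_i^{n_i})$, where $n_i=rc_i$ for $i\in\Gamma_0$, where $n_i=c_i/b$ if $i$ is an end point of $\beta$ outside $\Gamma_0$, and where $n_i=0$ otherwise. Since $0<r<1$, the module $M$ will not be locally free. All arrows outside $\Gamma_1\cup\{\beta\}$ act as zero. We now define the remaining maps, and at the same time show that any $(\ell_i)\in\cL(M)$ vanishes. We identify $\End_{H_i}(M_i)$ with the ring $M_i$, and define $L_i\colon\mathbb Q\to\Bbbk$ by
\[
L_i(a/c_i)=\ell_i(\eps_i^{a-1})\quad\text{for integers }a\geq1,\qquad L_i=0\quad\text{elsewhere}.
\]

Let $\gamma\colon j\to i$ lie in $\Gamma_1$. Both $M_i$ and $M_j$ are free over $B=\Bbbk[y_\gamma]/(y_\gamma^{rc_\gamma})$. Let $\pi_i\colon M_i\to B$ be the coefficient of $\eps_i^{f_{i\gamma}-1}$, as in \eqref{eq:dualbasis}, and define $\pi_j$ likewise. Let $\gamma$ act by $w\mapsto\pi_j(w)\cdot1$. For $u\in M_j$ and $v\in M_i$, apply \eqref{eq:Lb} to the map $\phi(w)=\pi_i(vw)u$. By \eqref{eq:dualbasis}, the result is
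\[
\ell_i\bigl(\pi_j(u)v\bigr)=\ell_j\bigl(\pi_i(v)u\bigr).
\]
Taking first $u=\eps_j^{f_{j\gamma}-1}$ and then $v=\eps_i^{f_{i\gamma}-1}$, we find $\ell_i=\lambda\pi_i$ and $\ell_j=\lambda\pi_j$ for one linear form $\lambda$ on $B$. This means that $L_i=L_j$, and that this function is supported on $\frac1{c_\gamma}\ZZ$. As $\Gamma$ is connected and contains $\alpha$, all $L_i$ with $i\in\Gamma_0$ equal a single function $L$, supported on the positive multiples of $1/c_\alpha$.

Now write $\beta\colon j\to i$. For each end point $k$ of $\beta$ put $g_k=f_{k\beta}-n_k$. Then $g_k=(\frac1b-r)c_k>0$ if $k\in\Gamma_0$, and $g_k=0$ otherwise. In particular, $y_\beta$ is zero on $M_i$ and $M_j$. Let $\pi'_k\colon M_k\to\Bbbk$ be the coefficient of $\eps_k^{n_k-1}$, and let $\beta$ act by $w\mapsto\pi'_j(w)\cdot1$. Formula \eqref{eq:dualbasis} with $f=n_k$ gives
\[
\sum_{a+a'=f_{k\beta}-1}\eps_k^a\,\pi'_k(\eps_k^{a'}w)=\eps_k^{g_k}w .
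\]
So \eqref{eq:Lb} for $\phi(w)=\pi'_i(vw)u$ reads
\[
\pi'_j(u)\,\ell_i(\eps_i^{g_i}v)=\pi'_i(v)\,\ell_j(\eps_j^{g_j}u)\qquad(u\in M_j,\ v\in M_i).
\]
This is symmetric in $i$ and $j$, so we may assume $j\in\Gamma_0$. Taking $u=\eps_j^{n_j-1}$ shows that $\ell_i$ vanishes on $\eps_i^{g_i}M_i$. Taking $v=\eps_i^{n_i-1}$ then shows that $\ell_j$ vanishes on $\eps_j^{g_j}M_j$.

If $i\notin\Gamma_0$, the first fact says that $\ell_i=0$. The second says that $L$ vanishes at all arguments greater than $\frac1b-r$. By \eqref{eq:r}, these include all positive multiples of $1/c_\alpha$. Hence $L=0$, and all the forms vanish.
\end{proof}

\section{Proof of the theorem on smooth points}

\begin{Theorem}\label{thm:smooth}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:B} are equivalent. In characteristic zero, they are equivalent to condition \textup{(iv)}.
\end{Theorem}

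To pass from general points to all points we need one more lemma. It holds for every weighted quiver.

\begin{Lemma}\label{lem:boundary}
Let $Z$ be an irreducible component of $\rep(H,\bd)$ containing a locally free module. If $M\in Z$ is a smooth point of $\rep(H,\bd)$, then $M$ is locally free.
\end{Lemma}

\begin{proof}
Let $Z^\circ\subseteq Z$ be the dense open set of locally free modules. For $X,Y\in Z$, let
\[
D_1(X,Y)\colon V^1\to V^0\oplus V^2,\qquad D_0(X,Y)\colon V^0\oplus V^2\to V^1
\]
be the differentials of the $2$-periodic complex $V(X,Y)$. Their entries are polynomial in $X$ and $Y$. On the irreducible set $Z\times Z^\circ$, their ranks add up to $\dim V^1$ by Lemma~\ref{lem:lf}. Both ranks are lower semicontinuous, so both are constant there. Let $\varrho$ be the rank of $D_1$ on this set.

Any $N\in Z^\circ$ is a smooth point by Lemma~\ref{lem:tangent}, so $\dim Z=\dim\cT_N=\dim V^1-\varrho$. Since $M$ is also a smooth point, $D_1(M,M)$ has rank $\varrho$.

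Choose a curve in $Z$ which passes through $M$ and meets $Z^\circ$, and normalise it. This gives a discrete valuation ring $R$ with residue field $\Bbbk$, and an $R$-point $\cN$ of $Z$ with special fibre $M$ and locally free generic fibre. For any $H$-module $X$, the formulas of Section~\ref{sec:complex} define a $2$-periodic complex $V(X,\cN)$ of free $R$-modules of finite rank. Its special fibre is $V(X,M)$, and its generic fibre is exact by Lemma~\ref{lem:lf}. So the Herbrand difference
\[
\vartheta(X)=\length\hH^0V(X,\cN)-\length\hH^1V(X,\cN)
\]
is defined, and it is additive on short exact sequences in $X$.

For $X=H_i$ the special fibre is exact by Lemma~\ref{lem:lf}, so $V(H_i,\cN)$ is exact by Nakayama's lemma. Thus $c_i\vartheta(S_i)=\vartheta(H_i)=0$ for all $i$. It follows that $\vartheta$ vanishes identically.

Now take $X=M$. The matrix $D_1(M,\cN)$ has rank $\varrho$ over both the fraction field and the residue field of $R$, so its cokernel is torsion-free. This cokernel contains the finite length module $\hH^0V(M,\cN)$, which must therefore vanish. As $\vartheta(M)=0$, the complex $V(M,\cN)$ is exact. An exact complex of free $R$-modules splits, so the special fibre $V(M,M)$ is exact as well. By Proposition~\ref{prop:complex}(iii), $M$ is locally free.
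\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Recall that a component is generically reduced if and only if it contains a smooth point of the scheme. Locally free modules are smooth points by Lemma~\ref{lem:tangent}.

(i)$\Rightarrow$(iii). A generically reduced component $Z$ is the closure of one of the finitely many strata, and this stratum contains a smooth point $M$. Then $\dim\cT_M=\dim Z=\dim\cS(M)$, so $\cL(M)=0$ by Lemma~\ref{lem:tangent}. By Proposition~\ref{prop:nested}, $M$ is locally free. Hence so is every point of $\cS(M)$.

(iii)$\Rightarrow$(ii). A smooth point lies on a generically reduced component, so Lemma~\ref{lem:boundary} applies.

(ii)$\Rightarrow$(i). If $(Q,c)$ is not nested, then the module of Proposition~\ref{prop:notnested} is a smooth point which is not locally free.

In characteristic zero, (i) implies (iv) by Proposition~\ref{prop:nested}. Conversely (iv) implies (ii), since the scheme is reduced at its smooth points.
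\end{proof}

We close with a small algebra $H(C,D,\Omega)$ for which smoothness does not imply local freeness. Here this can be seen by hand.

\begin{Example}\label{eg:263}
Take
\[
C=\begin{pmatrix}2&-3&0\\-1&2&-1\\0&-2&2\end{pmatrix},\qquad D=\operatorname{diag}(2,6,3),\qquad Q\colon\ 1\xrightarrow{\ \beta\ }2\xleftarrow{\ \alpha\ }3 .
\]
The arrow weights are $c_\beta=2$ and $c_\alpha=3$. Besides $\eps_i^{c_i}=0$, the relations are $\eps_2^3\beta=\beta\eps_1$ and $\eps_2^2\alpha=\alpha\eps_3$. No module of dimension vector $\bd=(1,2,1)$ is locally free.

Consider the open subscheme of $\rep(H,\bd)$ on which $\alpha(1)$ and $\beta(1)$ are both cyclic vectors for $\eps_2$. Over its coordinate ring, the relations say that the matrices $\eps_2^3$ and $\eps_2^2$ are the scalars $\eps_1$ and $\eps_3$. Hence $\eps_3\eps_2=\eps_1\id$. Since $\id$ and $\eps_2$ are linearly independent, $\eps_1=\eps_3=0$ and $\eps_2^2=0$. The basis $\alpha(1),\eps_2\alpha(1)$ and the vector $\beta(1)$ now identify this subscheme with an open subset of $\GL_2\times\mathbb A^2$. So it is smooth of dimension $6$.

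Its points $M$ have $\End_H(M)=\Bbbk$, so their orbits have dimension $5$ and $\dim\Ext^1_H(M,M)=1$. These modules therefore attain equality in \eqref{eq:bound}.
\end{Example}

\end{document}
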